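# A counting proof of the classical limit theorem for quantized Kronecker flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Klimek and Leśniewski on the classical limit and quantum ergodicity of the infinite dimensional quantized Kronecker flow. A double counting argument replaces their tauberian theorem. The proof needs only a polynomial bound on the number of frequencies below a given energy, and this bound follows from one of the original hypotheses.

## I. Introduction

In this paper we reprove the main result of Klimek and Leśniewski [KL, Theorems II.3 and II.4]. It says that the microcanonical states of a quantized Kronecker flow converge at high energy, that the limit system is the classical flow on an infinite torus, and that the quantum flow is ergodic in the sense of Zelditch [Z].

Let $N(E)$ be the number of energy levels not exceeding $E$. The difficulty in the theorem is to show that, for fixed $c$,
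$$
N(E-c)/N(E)\longrightarrow 1\qquad(E\to\infty).\tag{I.1}
$$
In [KL] this is deduced from an asymptotic formula for $N(E)$, obtained by a saddle point analysis in the manner of Ingham [I]. That analysis needs control of the partition function off the real axis. The rest of their argument uses the commutator ideal of an infinite tensor product of Toeplitz algebras, and the general ergodic theorem of [Z].

We use none of these tools. We set aside $k$ of the modes and count the energy of the others in two ways. This shows that only a fraction $O(1/E)$ of the levels leave all $k$ modes empty, and (I.1) follows from a one-line inequality. The operator statements are then checked on products of shifts. The hypotheses become weaker, (I.1) comes with a rate, and the time averages converge in norm.

Ratio limits like (I.1) have a history in the theory of partitions. Bateman and Erdős [BE] proved them for partitions with parts in a given set of integers. Bell [B2] treated additive and multiplicative number systems with polynomially bounded sets of generators, and rates for integer parts are given in [B1] and [BB]. This is the closest earlier work, and the qualitative content of Theorem A.1 below should be regarded as Bell's theorem for real frequencies. To the best of our recollection, the plan of removing finitely many generators, taking a logarithmic derivative and interpolating also belongs to those papers. Here it is reduced to three inequalities between finite sums, with no generating functions. The double count is the identity of Chebyshev type that Erdős used for partitions in [E].

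The passage from (I.1) to a limit state is the familiar Følner argument for Szegő type theorems; see [Bd] and, for the infinite torus, [NP]. The construction of the symbol by translating to infinity is also standard; compare [CD]. Our contribution is the short direct form of the count, together with the observation that it applies under the hypotheses of [KL]. None of the cited results is used in the proofs. The asymptotic formula for $N(E)$ and the field theoretic results of [KL] are not needed, and we do not discuss them.

The paper has three further parts. Section II sets up the flow and proves the two theorems. Appendix A contains the counting estimate. Appendix B shows that the hypotheses of [KL] imply ours, and gives examples.

## II. The quantized flow and its classical limit

In this section we describe the classical and quantum systems, construct the symbol map, and pass to the limit of high energy.

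**II.A.** We begin with the classical system.

**Definition II.1.** A *Kronecker system* is a set $\Omega=\Omega_+\cup(-\Omega_+)$, where $\Omega_+=\{\omega_1<\omega_2<\cdots\}$ consists of positive numbers that tend to infinity and satisfy no nontrivial linear relation over $\mathbb Z$. It has *polynomial growth* if, for some integer $k\ge2$,
$$
\nu(x):=\#\{j:\omega_j\le x\}=O(x^{k-1})\qquad(x\to\infty).\tag{II.1}
$$

Let $G\subset\mathbb R$ be the group generated by $\Omega_+$. Each $\gamma\in G$ is uniquely a finite sum $\sum_j n_j(\gamma)\omega_j$ with integer coefficients. Let $S\subset G$ be the set where all coefficients are nonnegative, and put
$$
N(E)=\#\{\eta\in S:\eta\le E\}.
$$
This number is finite for every real $E$.

The phase space is the torus $X=\prod_{j\ge1}S^1$, denoted $\overline{\mathbb R}_\Omega$ in [KL]. We write $\int f$ for the integral against normalized Haar measure, which is the Bohr mean $\int_{ap}$ of [KL]. The characters
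$$
\chi_\gamma(z)=\prod_j z_j^{n_j(\gamma)},\qquad\gamma\in G,
$$
form an orthonormal basis of $L^2(X)$ and span a dense subalgebra of $C(X)$. The Kronecker flow $z_j\mapsto e^{it\omega_j}z_j$ induces automorphisms $\alpha_t$ of $C(X)$, with $\alpha_t(\chi_\gamma)=e^{it\gamma}\chi_\gamma$.

**II.B.** The quantum system acts on the closed span $L^2_+\subset L^2(X)$ of the vectors $e(\eta)=\chi_\eta$, $\eta\in S$. This is the bosonic Fock space over $l^2(\Omega_+)$. Let $P$ be the orthogonal projection onto $L^2_+$, and let $M(f)$ be multiplication by $f\in C(X)$. The Toeplitz operators $T(f)=PM(f)|_{L^2_+}$ satisfy $\|T(f)\|\le\|f\|_\infty$ and generate a $C^*$-algebra $\mathcal A_+$. The dynamics is given by $U(t)e(\eta)=e^{it\eta}e(\eta)$, and the microcanonical states are
$$
\tau_E(a)=\frac1{N(E)}\sum_{\eta\in S,\ \eta\le E}(e(\eta),ae(\eta)),\qquad E>0 .
$$

We call a product
$$
w=T(\chi_{\gamma_1})\cdots T(\chi_{\gamma_l})
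$$
a *word* of *degree* $\gamma=\gamma_1+\cdots+\gamma_l$. Since $T(\chi_\gamma)^*=T(\chi_{-\gamma})$, the words span a $*$-algebra $\mathcal A_0$. It is dense in $\mathcal A_+$, because trigonometric polynomials are dense in $C(X)$.

The operator $T(\chi_\gamma)$ sends $e(\eta)$ to $e(\eta+\gamma)$ if $\eta+\gamma\in S$, and to $0$ otherwise. Hence a word $w$ of degree $\gamma$ sends each $e(\eta)$ either to $e(\eta+\gamma)$ or to $0$. In particular,
$$
U(t)wU(-t)=e^{it\gamma}w.\tag{II.2}
$$
Define $\zeta\in S$ by $n_j(\zeta)=\sum_i|n_j(\gamma_i)|$. Starting from a point of $\zeta+S$, none of the $l$ successive shifts leaves $S$. Thus
$$
we(\eta)=e(\eta+\gamma)\qquad\text{for all }\eta\in\zeta+S.\tag{II.3}
$$

**Lemma II.2.** *There is a $*$-homomorphism $\pi:\mathcal A_+\to C(X)$ with $\pi(T(f))=f$ for all $f\in C(X)$. It sends each word of degree $\gamma$ to $\chi_\gamma$.*

*Proof.* Extend operators on $L^2_+$ by zero to $L^2(X)$. Put $\zeta_m=m(\omega_1+\cdots+\omega_m)$, and let $W_m$ be the unitary $M(\chi_{\zeta_m})$. Let $w$ and $\zeta$ be as in (II.3), and let $\kappa\in G$. For all large $m$ we have $\kappa+\zeta_m\in\zeta+S$, and so
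$$
W_m^*wW_m\chi_\kappa=\chi_{\kappa+\gamma}.
$$
Therefore $W_m^*wW_m\to M(\chi_\gamma)$ strongly.

If $a$ is a linear combination of words and $f$ is the same combination of the corresponding characters, it follows that $\|f\|_\infty=\|M(f)\|\le\|a\|$. So $a\mapsto f$ is a well defined linear contraction on $\mathcal A_0$, and it extends to a contraction $\pi$ on $\mathcal A_+$. Degrees add under products and change sign under adjoints, so $\pi$ is a $*$-homomorphism. Finally, $\pi(T(f))=f$ holds for trigonometric polynomials, and hence for all $f$. $\square$

**II.C.** We can now state the classical limit theorem. In [KL] it is proved under the assumption that $\sum_je^{-\sigma\omega_j}<\infty$ for every $\sigma>0$, together with conditions (1)–(3) and $(\alpha)$–$(\gamma)$ of their Appendix A. By Proposition B.1 below, these hypotheses imply polynomial growth.

**Theorem II.3.** *Let $\Omega$ be a Kronecker system of polynomial growth. Then:*

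1. *$\lim_{E\to\infty}\tau_E(T(f))=\int f$ for all $f\in C(X)$.*
2. *$\lim_{E\to\infty}\tau_E\big(T(f)T(g)-T(fg)\big)=0$ for all $f,g\in C(X)$.*
3. *The limit $\tau(a)=\lim_{E\to\infty}\tau_E(a)$ exists for all $a\in\mathcal A_+$, and equals $\int\pi(a)$.*
4. *The GNS representation $\pi_\tau$ of $\tau$ satisfies $\pi_\tau(\mathcal A_+)\simeq C(X)$. Under this identification,*
$$
\pi_\tau\big(U(t)aU(-t)\big)=\alpha_t(\pi_\tau(a)),\qquad a\in\mathcal A_+ .
$$

*Proof.* We prove part 3 first. The functionals $\tau_E$ and $\int\pi(\cdot)$ have norm one, so it is enough to consider a word $w$, say of degree $\gamma$.

If $\gamma\ne0$, all diagonal entries of $w$ vanish, and $\tau_E(w)=0=\int\chi_\gamma$. If $\gamma=0$, each diagonal entry is $0$ or $1$, and by (II.3) it is $1$ on $\zeta+S$. Exactly $N(E-\zeta)$ points of $\zeta+S$ are at most $E$. Hence
$$
\frac{N(E-\zeta)}{N(E)}\le\tau_E(w)\le1.\tag{II.4}
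$$
By Theorem A.1 the left side tends to $1=\int\chi_0$. This proves part 3.

Parts 1 and 2 follow, since $\pi(T(f))=f$ and $\pi\big(T(f)T(g)-T(fg)\big)=0$.

For part 4, consider the representation $a\mapsto M(\pi(a))$ on $L^2(X)$. The constant function $1$ is cyclic because $\pi$ is onto, and its vector state is $\tau$. So this is the GNS representation. Its image is $M(C(X))$, which is isomorphic to $C(X)$ because Haar measure has full support. This identifies $\pi_\tau$ with $\pi$. The covariance formula holds for words by (II.2), and extends by linearity and continuity. $\square$

Quantum ergodicity can be read off from words in the same way.

**Theorem II.4.** *Under the hypothesis of Theorem II.3, for every $a\in\mathcal A_+$,*
$$
\lim_{R\to\infty}\frac1R\int_0^RU(t)aU(-t)\,dt=\tau(a)I+A,
$$
*where the limit exists in norm, $A\in\mathcal A_+$, and $\lim_{E\to\infty}\tau_E(A^*A)=0$.*

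*Proof.* By (II.2) and density, $t\mapsto U(t)aU(-t)$ is a norm continuous path in $\mathcal A_+$. The averages therefore define linear contractions of $\mathcal A_+$.

Again by (II.2), the averages of a word $w$ converge in norm to $w$ if its degree is zero, and to $0$ otherwise. In both cases $\pi$ sends the limit to the constant $\tau(w)$. By density, the averages of every $a\in\mathcal A_+$ converge in norm to some $\bar a\in\mathcal A_+$, and $\pi(\bar a)$ is the constant $\tau(a)$.

Set $A=\bar a-\tau(a)I$. Then $\pi(A)=0$, and part 3 of Theorem II.3 gives $\tau_E(A^*A)\to\int|\pi(A)|^2=0$. $\square$

**Remark.** With $k$ as in (II.1), inequality (II.4) and Theorem A.1 give $\tau_E(a)=\tau(a)+O(E^{-1/k})$ for each $a\in\mathcal A_0$. Also, no proof of Theorem II.3 can avoid a ratio limit for $N$. Indeed, for $f=\chi_{\omega_1}$ and $g=\bar f$, part 2 says precisely that $N(E-\omega_1)/N(E)\to1$.

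## Appendix A. A counting estimate

In this appendix we prove (I.1), the one point at which Section II uses the growth of $\Omega$.

**Theorem A.1.** *If (II.1) holds, then for every fixed $c>0$,*
$$
0\le1-\frac{N(E-c)}{N(E)}=O(E^{-1/k})\qquad(E\to\infty).
$$

*Proof.* Let
$$
D(E)=N(E)-N(E-\omega_1).
$$
This is the number of $\eta\in S$ with $\eta\le E$ and $n_1(\eta)=0$, so $D$ is nondecreasing. Telescoping gives $N(E)-N(E-c)\le\lceil c/\omega_1\rceil D(E)$. It is thus enough to show that $D(E)=O(E^{-1/k})N(E)$.

Fix $E>0$ and set
$$
B=\{\xi\in S:\ \xi\le E,\ n_1(\xi)=\cdots=n_k(\xi)=0\},\qquad r(\xi)=1+E-\xi .
$$
All sums over $\xi$ run over the finite set $B$. The constants $C_1,C_2,C_3$ depend only on $\Omega$ and $k$.

*Step 1: fill the first $k$ modes.* Each $\eta\in S$ with $\eta\le E$ is obtained in exactly one way by choosing $\xi\in B$ and adding $n_1\omega_1+\cdots+n_k\omega_k\le E-\xi$, with integers $n_j\ge0$. This constraint is met if every $n_j\le(E-\xi)/(k\omega_j)$, and it forces every $n_j\le(E-\xi)/\omega_j$. Therefore
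$$
N(E)\ge\sum_\xi\prod_{j=1}^k\Big(1+\Big\lfloor\frac{E-\xi}{k\omega_j}\Big\rfloor\Big),\qquad
D(E)\le\sum_\xi\prod_{j=2}^k\Big(1+\frac{E-\xi}{\omega_j}\Big).
$$
Each factor lies between two positive constant multiples of $r(\xi)$, so
$$
\sum_\xi r(\xi)^k\le C_1N(E),\qquad D(E)\le C_2\sum_\xi r(\xi)^{k-1}.\tag{A.1}
$$

*Step 2: count the remaining energy twice.* Let $j>k$ and $m\ge1$. Subtracting $m\omega_j$ is a bijection from $\{\xi\in B:n_j(\xi)\ge m\}$ onto $\{\xi\in B:m\omega_j\le E-\xi\}$. Summing the cardinalities over $m$, we get
$$
\sum_\xi n_j(\xi)=\sum_\xi\Big\lfloor\frac{E-\xi}{\omega_j}\Big\rfloor .
$$
Multiply by $\omega_j$ and sum over $j>k$. The number $\omega_j\lfloor x/\omega_j\rfloor$ is at most $x$, and it vanishes when $\omega_j>x\ge0$. Hence
$$
\sum_\xi\xi\le\sum_\xi(E-\xi)\,\nu(E-\xi).
$$
Now add $\sum_\xi(E-\xi)$ to both sides. By (II.1) and (A.1),
$$
E\,|B|\le\sum_\xi(E-\xi)\big(1+\nu(E-\xi)\big)\le C_3\sum_\xi r(\xi)^k\le C_1C_3N(E).\tag{A.2}
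$$

*Step 3: combine.* For $r,L>0$ we have $r^{k-1}\le L^{k-1}+r^k/L$, as one sees by considering $r\le L$ and $r>L$ separately. Take $L=E^{1/k}$. Then (A.1) and (A.2) give
$$
D(E)\le C_2E^{-1/k}\Big(E\,|B|+\sum_\xi r(\xi)^k\Big)\le C_1C_2(C_3+1)\,E^{-1/k}N(E).\qquad\square
$$

## Appendix B. Kronecker systems of polynomial growth

It remains to check that Theorems II.3 and II.4 contain those of [KL]. The hypotheses there concern the function
$$
\phi(\sigma)=-\sum_{j\ge1}\log(1-e^{-\sigma\omega_j}),
$$
and condition $(\beta)$ is the only one of the six that we need.

**Proposition B.1.** *Suppose that $\sum_je^{-\sigma\omega_j}<\infty$ for every $\sigma>0$, and that*
$$
\left|\frac{\sigma\phi'''(\sigma)}{\phi''(\sigma)}\right|=O(1)\qquad(\sigma\searrow0).\tag{$\beta$}
$$
*Then $\Omega$ has polynomial growth.*

*Proof.* The Dirichlet series $\phi(\sigma)=\sum_{j,m\ge1}m^{-1}e^{-m\sigma\omega_j}$ has positive terms and converges for all $\sigma>0$. It may therefore be differentiated term by term. Keeping only the terms with $m=1$ and $\omega_j\le1/\sigma$, we find
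$$
\phi''(\sigma)=\sum_{j,m\ge1}m\,\omega_j^2e^{-m\sigma\omega_j}\ge e^{-1}\omega_1^2\,\nu(1/\sigma).
$$
By $(\beta)$ there are an integer $K\ge1$ and $\sigma_0>0$ such that $K\phi''(\sigma)+\sigma\phi'''(\sigma)\ge0$ on $(0,\sigma_0]$. So $\sigma^K\phi''(\sigma)$ is nondecreasing on this interval, and hence bounded there. Taking $\sigma=1/x$ gives $\nu(x)=O(x^K)$, which is (II.1) with $k=K+1$. $\square$

Polynomial growth is easy to verify directly. If $\omega_n\ge b\,n^\alpha$ for some $b,\alpha>0$, then $\nu(x)\le(x/b)^{1/\alpha}$, so (II.1) holds for every integer $k\ge1+1/\alpha$. The examples of [KL, Theorem B.1], namely $\omega_n\sim An^\alpha$ with $\alpha\ge1$, are thus covered with $k=2$. Exponents $0<\alpha<1$ are covered as well, and the frequencies need not obey any asymptotic law.
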